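# Epistemic Church's Thesis and the Strong Mechanistic Thesis are conservative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that epistemic arithmetic with Epistemic Church's Thesis (ECT) is conservative over Peano arithmetic. This answers a question of Horsten and of Halbach and Horsten, which Rin and Walsh call the main open technical question about ECT. Conservativity persists when Reinhardt's Strong Mechanistic Thesis is added as well, and it holds over every extension of PA and over ZFC. We also prove the disjunction and numerical existence properties for arbitrary modal formulas. Finally, we show that the intuitionistic fragment of epistemic arithmetic with ECT is exactly Heyting arithmetic with Church's thesis.

## 1. Introduction

Let $L$ be the language of arithmetic with symbols for the primitive recursive functions. The language $L_\Box$ adds an operator $\Box$, read "it is knowable that". Shapiro's *epistemic arithmetic* $\mathsf{EA}$ [16] consists of classical first-order logic with equality for $L_\Box$, the axioms of $\mathsf{PA}$ with induction for all $L_\Box$-formulas, the rule of necessitation, and the schemata

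$$(\mathrm K)\ \ \Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi),\qquad (\mathrm T)\ \ \Box\varphi\to\varphi,\qquad (4)\ \ \Box\varphi\to\Box\Box\varphi .$$

In an extension $\mathsf{EA}+\Gamma$, necessitation also applies to consequences of $\Gamma$.

Two principles relate knowability to computability. In both, $\varphi$ is any modal formula, possibly with parameters, in which $e$ is not free:

$$\Box\forall x\exists y\,\Box\varphi\ \to\ \exists e\,\Box\forall x\exists y\,(\{e\}(x)\simeq y\wedge\Box\varphi),\tag{ECT}$$

$$\exists e\,\forall x\,(\Box\varphi\leftrightarrow x\in W_e).\tag{MT}$$

The first is *Epistemic Church's Thesis*. The second says that knowledge is recursively enumerable. The necessitation of its universal closure is Reinhardt's *Strong Mechanistic Thesis* $\mathsf{SMT}$ [14], "I know that I am a Turing machine". Since necessitation is in force, adding $\mathsf{MT}$ is the same as adding $\mathsf{SMT}$.

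The *Gödel translation* $\gamma\mapsto\gamma^g$ from $L$ to $L_\Box$ fixes atomic formulas and $\bot$, commutes with $\wedge,\vee,\exists$, and satisfies $(\gamma\to\delta)^g=\Box(\gamma^g\to\delta^g)$ and $(\forall x\gamma)^g=\Box\forall x\gamma^g$. The intuitionistic Church's thesis $\mathsf{CT}_0$ is the $L$-schema

$$\forall x\exists y\,\gamma\to\exists e\forall x\exists y\,(\{e\}(x)\simeq y\wedge\gamma).$$

### Previous results

Flagg [6] proved by realizability that $\mathsf{EA}+\mathsf{ECT}$ is consistent. Rin and Walsh [15] developed his construction into a general semantics. Their arithmetical model validates $\mathsf{ECT}$ together with a version of $\mathsf{EA}$ in which universal instantiation is restricted.

Whether $\mathsf{EA}+\mathsf{ECT}$ is conservative over $\mathsf{PA}$ was asked in [11, p. 649], [12, p. 20], [10, Question 1] and the concluding section of [15]. The best previous bound I know of is due to Halbach and Horsten [10]: the arithmetical theorems of $\mathsf{EA}+\mathsf{ECT}$ follow from $\mathsf{PA}$ plus uniform reflection for $\mathsf{PA}$. They also proved the epistemic disjunction and numerical existence properties for arithmetical formulas.

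Carlson [3] proved Reinhardt's conjecture that $\mathsf{EA}+\mathsf{SMT}$ is consistent, using transfinite induction up to $\varepsilon_0\cdot\omega$. Alexander [1] lowered the ordinal to $\omega\cdot\omega$ for a weaker theory, which omits (4) and restricts (K). Carlson returned to the subject in connection with $\mathsf{ECT}$ in [4], and I claim no novelty for the mere joint consistency of the two principles.

Goodman [9] proved that $\mathsf{EA}\vdash\gamma^g$ if and only if $\gamma$ is provable in Heyting arithmetic $\mathsf{HA}$. Flagg and Friedman [7] gave a short proof.

### New results

**Theorem 1.** *For every $L$-theory $U\supseteq\mathsf{PA}$, the theory $\mathsf{EA}+U+\mathsf{ECT}+\mathsf{SMT}$ is conservative over $U$. In particular, $\mathsf{EA}+\mathsf{ECT}$ and $\mathsf{EA}+\mathsf{SMT}$ are conservative over $\mathsf{PA}$.*

The proof is an explicit primitive recursive transformation of derivations. So the consistency of Flagg's and Carlson's theories reduces finitistically to the consistency of $\mathsf{PA}$.

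**Theorem 2.** *Let $U\supseteq\mathsf{PA}$ be an $L$-theory, and let $S=\mathsf{EA}+U+\Gamma$, where $\Gamma$ is any set of instances of $\mathsf{ECT}$ and $\mathsf{MT}$. The following hold for all $L_\Box$-sentences of the displayed forms.*

1. *If $S\vdash\forall x\exists y\,\Box\varphi$, there is an index $e$, provably total in $U$, such that $S\vdash\forall x\exists y(\{\bar e\}(x)\simeq y\wedge\Box\varphi)$.*
2. *Suppose $U$ is $\Sigma_1$-sound. If $S\vdash\Box\varphi\vee\Box\psi$, then $S\vdash\varphi$ or $S\vdash\psi$. If $S\vdash\exists x\,\Box\varphi(x)$, then $S\vdash\varphi(\bar k)$ for some $k$.*

**Theorem 3.** *For every set $V$ of $L$-sentences and every $L$-sentence $\chi$,*

$$\mathsf{EA}+\mathsf{ECT}+V^g\vdash\chi^g\quad\Longleftrightarrow\quad\mathsf{HA}+\mathsf{CT}_0+V\vdash\chi .$$

Theorem 4, in §6, extends Theorem 1 to many-sorted base theories. It covers $\mathsf{ZFC}$ with separation and replacement for all modal formulas, and it allows set parameters in $\mathsf{ECT}$ and $\mathsf{SMT}$.

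### The method

A given proof has only finitely many formulas under $\Box$. Knowledge can therefore be treated as a set of codes, on which (K), (4) and necessitation impose closure conditions. The difficulty is (T). The truth of a modal formula depends non-monotonically on the set, and the formulas added by necessitation were themselves proved using (T).

We use a family of sets $X_w$ indexed by tuples of ordinals. There is one coordinate for each modal depth, and a last coordinate that counts necessitations. Whether a formula of depth $i$ is *known* at $w$ depends on $w_0,\dots,w_i$. Whether it is *true* at $w$ depends only on $w_0,\dots,w_{i-1}$. So we can lower $w_i$ without changing its truth value, and this yields (T) by an induction of length less than $\varepsilon_0$.

The idea of stratifying knowledge by ordinals is Carlson's [3]. Our tuples form part of the frame introduced by Ignatiev [13] for polymodal provability logic. No results of those papers are used. Apart from routine formalization, we use only Gentzen's proof of transfinite induction below $\varepsilon_0$ and, for Theorem 3, Goodman's theorem quoted above.

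## 2. Preliminaries

Primitive recursive relations are written as atomic formulas. The $\Sigma_1$-formulas, such as $\{e\}(x)\simeq y$, are written as existential quantifications of atomic formulas. We identify formulas that differ only in the names of bound variables.

A formula $\alpha$ is *stable* if $\mathsf{EA}\vdash\alpha\to\Box\alpha$. Equations are stable by Leibniz's law, and $\bot$ and boxed formulas are stable. Stability is preserved by $\wedge,\vee,\exists$. Hence all $\Sigma_1$-formulas and all Gödel translations are stable. In every extension of $\mathsf{EA}$ we have the *stability rule*: if $\alpha$ is stable and $\alpha\to\beta$ is provable, then so is $\alpha\to\Box\beta$.

### 2.1. A fixed derivation

The *basic axioms* are the members of $U$ and the universal closures of the instances of $L_\Box$-induction, (K), (T), (4), $\mathsf{ECT}$ and $\mathsf{MT}$.

Fix a Hilbert-style derivation in a theory $S$ as in Theorem 2. List the premises of its necessitation steps in order, followed by its conclusion. This gives theorems $\sigma_0,\dots,\sigma_{m-1}$ of $S$ and a finite set $\mathrm{Ax}$ of basic axioms such that:

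> (†) Each $\sigma_j$ follows in first-order logic, without necessitation, from $\mathrm{Ax}$ and the universal closures of the formulas $\Box\sigma_i$ with $i<j$.

We write each instance of $\mathsf{ECT}$ in $\mathrm{Ax}$ as $\Box A(\vec z)\to\exists e\,\Box B(e,\vec z)$, where

$$A(\vec z)=\forall x\exists y\,\Box\varphi(x,y,\vec z),\qquad B(e,\vec z)=\forall x\exists y\,(\{e\}(x)\simeq y\wedge\Box\varphi(x,y,\vec z)).$$

### 2.2. Codes

We use a standard device to make coding commute with substitution. An occurrence of a term in $\varphi$ is *free* if it contains no variable occurrence that is bound in $\varphi$. Let $t_1,\dots,t_k$ be the maximal free term occurrences in $\varphi$, from left to right. Replacing them by distinct canonical variables gives the *matrix* $\theta$ of $\varphi$, so that $\varphi=\theta(t_1,\dots,t_k)$. Let $\#\theta$ be the Gödel number of $\theta$, and put

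$$[\varphi]=\langle\#\theta,t_1,\dots,t_k\rangle .$$

This is an $L$-term with the same free variables as $\varphi$. Substituting a term for a free variable changes the $t_i$ but not $\theta$. Hence $[\varphi(t/x)]$ is the term $[\varphi](t/x)$.

Let $\Theta$ be the finite set of matrices of those $\psi$ for which $\Box\psi$ is a subformula of a member of $\mathrm{Ax}$ or of some $\Box\sigma_j$. If $\theta\in\Theta$ has a subformula $\Box\psi$, then the matrix of $\psi$ is again in $\Theta$.

A *code* is a number $a=\langle\#\theta,\vec x\rangle$ with $\theta\in\Theta$ and $\vec x$ of the right length. Its *rank* $\rho(a)$ is the modal depth of $\theta$, that is, the maximal nesting of $\Box$. Other numbers have rank $0$. Fix a natural number $n$ greater than all ranks.

Given a formula $X(w,a)$, we also write $a\in X_w$ for it. Let $\varphi^w$ result from $\varphi$ by replacing each outermost subformula $\Box\psi$ with $X(w,[\psi])$, where $w$ is a new variable. This translation commutes with connectives, quantifiers and substitution. It therefore preserves first-order derivations and sends induction axioms to induction axioms. It fixes $L$-formulas.

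Define

$$\mathrm{Tr}(w,a):=\bigvee_{\theta\in\Theta}\exists\vec x\,\big(a=\langle\#\theta,\vec x\rangle\wedge\theta^w(\vec x)\big),$$

$$\mathrm{Kn}(a):=\bigvee_{\theta\in\Theta}\exists\vec x\,\big(a=\langle\#\theta,\vec x\rangle\wedge\Box\theta(\vec x)\big).$$

For every $\varphi$ with matrix in $\Theta$, injectivity of tupling gives, provably,

$$\mathrm{Tr}(w,[\varphi])\leftrightarrow\varphi^w,\qquad \mathrm{Kn}([\varphi])\leftrightarrow\Box\varphi.\tag{1}$$

### 2.3. Points

Ordinals below $\varepsilon_0$ are represented in arithmetic by their Cantor normal forms. Put $\lambda_n=m$ and $\lambda_k=\omega^{\lambda_{k+1}}$ for $k<n$.

A *point* is a tuple $w=(w_0,\dots,w_n)$ of ordinals $w_k\le\lambda_k$ such that, for each $k<n$, the ordinal $w_k$ is a nonzero multiple of $\omega^{w_{k+1}}$. That is, $w_k=\omega^{w_{k+1}}\cdot\beta$ for some $\beta>0$. The tuple $\lambda$ is a point. From now on $u,v,w$ range over points.

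Write $u<_i w$ if $u_k<w_k$ for **all** $k\le i$. Let $\prec$ be the lexicographic order, with coordinate $0$ most significant. Then $u<_iw$ implies $u\prec w$. All these notions are primitive recursive.

**Lemma 2.1** (in $\mathsf{PA}$).

(a) *If $u<_iw$, then $v=(w_0,\dots,w_{i-1},u_i,\dots,u_n)$ is a point. It satisfies $v\prec w$, and $u_k\le v_k$ for all $k$.*

(b) *Suppose $w_n>0$, and $\alpha_k<w_k$ for all $k<n$. Then there is a point $u<_nw$ with $u_n=w_n-1$ and $\alpha_k<u_k$ for all $k<n$.*

*Proof.* (a) If $i>0$, then $w_{i-1}$ is a nonzero multiple of $\omega^{w_i}$, and hence of $\omega^{u_i}$. The rest is immediate.

(b) Put $u_n=w_n-1$ and, going downwards, $u_k=\alpha_k+\omega^{u_{k+1}}$. Then $u_k>\alpha_k$, and $u_k$ is a multiple of $\omega^{u_{k+1}}$.

Suppose inductively that $u_{k+1}<\delta$, where $\delta=w_{k+1}$. Write $w_k=\omega^\delta\beta$ and $\alpha_k=\omega^\delta\beta'+r$, with $\beta'<\beta$ and $r<\omega^\delta$. Since $r+\omega^{u_{k+1}}<\omega^\delta$, we get $u_k<\omega^\delta(\beta'+1)\le w_k$. ∎

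**Lemma 2.2.**

(a) *$\mathsf{PA}$ proves transfinite induction along $\prec$ for each $L$-formula.*

(b) *If an extension of $\mathsf{EA}$ proves $\Box\forall v{\prec}w\,\psi(v)\to\psi(w)$ for points $w$, then it proves $\forall w\,\psi(w)$.*

*Proof.* The order $\prec$ embeds primitive recursively into the fixed ordinal $(\lambda_0+1)^{n+1}<\varepsilon_0$. Gentzen's proof of induction up to such an ordinal ([8]; see [17, §10.2]) is intuitionistic and works for a free predicate $P$. So $\mathsf{HA}$, with induction extended to formulas containing $P$, proves

$$\forall w\,(\forall v{\prec}w\,P(v)\to P(w))\to\forall w\,P(w).$$

This gives (a).

For (b), apply the Gödel translation to that proof, translating $P(t)$ by the stable formula $\Box\psi(t)$. The result is a proof in $\mathsf{EA}$ that

$$\Box\forall w\,\big(\Box\forall v{\prec}w\,\psi(v)\to\Box\psi(w)\big)\to\forall w\,\psi(w),$$

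after removing redundant boxes by the stability rule. The antecedent follows from the hypothesis of (b) by the stability rule and necessitation. ∎

## 3. The common construction

Given $X$, let $R(u,a)$ be the disjunction of the following finitely many formulas. In each, the free variables of $\varphi,\psi,\sigma_j$ are existentially quantified.

* (R1) $a=[\psi]\wedge X(u,[\varphi\to\psi])\wedge X(u,[\varphi])$, for each instance of (K) in $\mathrm{Ax}$.
* (R2) $a=[\Box\varphi]\wedge X(u,[\varphi])$, for each instance of (4) in $\mathrm{Ax}$.
* (R3) $a=[\sigma_j]\wedge j<u_n$, for each $j<m$.

Let $M$ be either $U$ or an extension of $\mathsf{EA}+U$. In this section we assume that $X(w,a)$, $\mathrm{Base}(a)$ and $C(u,a)$ are formulas of its language such that $M$ proves

$$X(w,a)\ \leftrightarrow\ \mathrm{Base}(a)\vee D(w,a),\tag{2}$$

where

$$D(w,a):=\exists u\,\big(u<_{\rho(a)}w\wedge(R(u,a)\vee C(u,a))\big).$$

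Sections 4 and 5 make two different choices of these formulas.

Let $\mathrm{Good}(w)$, read "$w$ is good", be the conjunction of two conditions:

* every $a\in X_w$ satisfies $\mathrm{Tr}(w,a)$;
* if $w_n>0$, then $\tau^w$ holds for each instance $\tau$ of $\mathsf{ECT}$ or $\mathsf{MT}$ in $\mathrm{Ax}$.

**Lemma 3.1.** *$M$ proves the following.*

(a) *If $a\in X_u$ and $u_k\le w_k$ for all $k\le\rho(a)$, then $a\in X_w$.*

(b) *If $v_k=w_k$ for all $k<\rho(a)$, then $\mathrm{Tr}(v,a)\leftrightarrow\mathrm{Tr}(w,a)$.*

(c) *If $w_n>0$ and $F$ is a set of at most two members of $X_w$, there is $u<_nw$ with $u_n=w_n-1$ and $F\subseteq X_u$.*

(d) *For each $j<m$: if $w$ is good and $w_n>j$, then $\sigma_j^w$ holds.*

(e) *If all $v\prec w$ are good, $u<_{\rho(a)}w$ and $R(u,a)$, then $\mathrm{Tr}(w,a)$.*

(f) *For each instance of $\mathsf{ECT}$ in $\mathrm{Ax}$: if $a=[B(e,\vec z)]$, $u<_{\rho(a)}w$ and $B^u(e,\vec z)$, then $\mathrm{Tr}(w,a)$.*

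*Proof.* (a) The formula $\mathrm{Base}(a)$ does not depend on the point. A witness for $D(u,a)$ is also a witness for $D(w,a)$.

(b) Let $a=\langle\#\theta,\vec x\rangle$. For every outermost $\Box\psi$ in $\theta$ we have $\rho([\psi])<\rho(a)$. So $X(v,[\psi])\leftrightarrow X(w,[\psi])$ by (a), for all values of the variables. Hence $\theta^v(\vec x)\leftrightarrow\theta^w(\vec x)$.

(c) Members of $F$ that satisfy $\mathrm{Base}$ lie in every $X_u$. For each other $a\in F$, choose a witness $u^a<_{\rho(a)}w$ for $D(w,a)$. For $k<n$, let $\alpha_k$ be the maximum of the ordinals $u^a_k$ with $k\le\rho(a)$, or $0$ if there are none. Then $\alpha_k<w_k$.

Take $u$ from Lemma 2.1(b). Since $\rho(a)<n$, we have $u^a<_{\rho(a)}u$. So $u^a$ also witnesses $D(u,a)$.

(d) By (†), it suffices to verify the translations of $\mathrm{Ax}$ and of the formulas $\Box\sigma_i$ with $i<j$.

The translations of the axioms of $U$ and of the induction axioms are provable in $M$. Those of (T), $\mathsf{ECT}$ and $\mathsf{MT}$ hold because $w$ is good.

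For (K), suppose $[\varphi\to\psi],[\varphi]\in X_w$. By (c), both lie in $X_u$ for some $u<_nw$. Then (R1) and (2) give $[\psi]\in X_w$. The same argument with (R2) verifies (4).

Finally, let $i<j$. By (c) with $F=\emptyset$, there is $u<_nw$ with $u_n=w_n-1\ge j>i$. Then (R3) and (2) give $[\sigma_i]\in X_w$, for all values of the free variables.

(e) Let $i=\rho(a)$, and let $v=(w_0,\dots,w_{i-1},u_i,\dots,u_n)$ be the point from Lemma 2.1(a). Since $v\prec w$, it is good. We have $u_k\le v_k$ for all $k$, and $v_n=u_n$. So (a) gives $R(v,a)$.

In each of the three cases, $\mathrm{Tr}(v,a)$ follows using (1):

* In case (R1), goodness of $v$ gives $\varphi^v\to\psi^v$ and $\varphi^v$, hence $\psi^v$.
* In case (R2), the formula $(\Box\varphi)^v$ is the premise $X(v,[\varphi])$ itself.
* In case (R3), apply (d) at $v$.

Since $v$ and $w$ agree on the coordinates below $i$, (b) gives $\mathrm{Tr}(w,a)$.

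(f) The formula $B^u(e,\vec z)$ is $\forall x\exists y(\{e\}(x)\simeq y\wedge X(u,[\varphi]))$, and $\rho([\varphi])<\rho(a)$. By (a), we may replace $u$ with $w$. ∎

## 4. Conservativity and existence properties

Take $M=U$, $\mathrm{Base}=\bot$ and

$$X(w,a):=\ \langle w,a\rangle\in W_c,$$

for an index $c$ to be chosen.

For each instance of $\mathsf{ECT}$ in $\mathrm{Ax}$, let $s(u,\vec z)$ be an index of the following algorithm. On input $x$, search for the first pair $(y,t)$ such that $\langle u,[\varphi(x,y,\vec z)]\rangle$ enters $W_c$ within $t$ steps, and output $y$. The function $s$ is primitive recursive in $c,u,\vec z$, and $\mathsf{PA}$ proves

$$A^u(\vec z)\to B^u(s(u,\vec z),\vec z).\tag{3}$$

Let $C(u,a)$ be the disjunction, over these instances, of

$$\exists\vec z\,\big(X(u,[A(\vec z)])\wedge a=[B(s(u,\vec z),\vec z)]\big).$$

The right side of (2) is now provably equivalent to a $\Sigma_1$-formula in $c,w,a$. By the recursion theorem, formalized in $\mathsf{PA}$, there is a number $c$ for which $\mathsf{PA}$ proves (2). Fix this $c$. Note that $\mathrm{Good}(w)$ is an $L$-formula.

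**Lemma 4.1.** *$U$ proves that every point is good.*

*Proof.* Use Lemma 2.2(a), and assume that all $v\prec w$ are good.

Let $a\in X_w$, with witness $u<_{\rho(a)}w$. If $R(u,a)$, then $\mathrm{Tr}(w,a)$ by Lemma 3.1(e). Otherwise $a=[B(s(u,\vec z),\vec z)]$ and $[A(\vec z)]\in X_u$. Since $u\prec w$, the point $u$ is good, so $A^u(\vec z)$ holds. Now (3) and Lemma 3.1(f) give $\mathrm{Tr}(w,a)$.

Suppose $w_n>0$. The translation of an instance of $\mathsf{ECT}$ is

$$[A(\vec z)]\in X_w\ \to\ \exists e\ [B(e,\vec z)]\in X_w .$$

If the antecedent holds, Lemma 3.1(c) gives $u<_nw$ with $[A(\vec z)]\in X_u$. Then $C(u,[B(s(u,\vec z),\vec z)])$ holds, so $e=s(u,\vec z)$ is as required.

The translation of an instance of $\mathsf{MT}$ is $\exists e\forall x(X(w,[\varphi])\leftrightarrow x\in W_e)$. This holds by the $s$-$m$-$n$ theorem, since $X$ is $\Sigma_1$. ∎

Since $\lambda_n=m$, Lemmas 4.1 and 3.1(d) give

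$$U\vdash\sigma_{m-1}^{\lambda}.\tag{$*$}$$

**Proof of Theorem 1.** Apply the construction to a derivation of an $L$-sentence $\chi$ in $\mathsf{EA}+U+\mathsf{ECT}+\mathsf{MT}$. Then $\sigma_{m-1}^\lambda$ is $\chi$ itself, so $U\vdash\chi$ by $(*)$. ∎

For Theorem 2 we show that everything placed in the sets $X_w$ is provably known.

**Lemma 4.2.** $S\vdash\forall w\,\forall a\,(X(w,a)\to\mathrm{Kn}(a))$.

*Proof.* Let $J(w)$ be $\forall a(X(w,a)\to\mathrm{Kn}(a))$. By Lemma 2.2(b), it suffices to derive $J(w)$ in $S$ from the hypothesis $\Box\forall v{\prec}w\,J(v)$.

Let $a\in X_w$, with witness $u$. Since $u\prec w$, the stability rule gives $\Box J(u)$, and hence $J(u)$. If $R(u,a)$, then $\mathrm{Kn}(a)$ follows from (1): use (K) in case (R1), use (4) in case (R2), and use $S\vdash\Box\sigma_j$ in case (R3).

Otherwise $a=[B(s(u,\vec z),\vec z)]$ and $[A(\vec z)]\in X_u$. By Lemma 4.1 and (3), $U$ proves for points $u$ that

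$$X(u,[A(\vec z)])\to B^u(s(u,\vec z),\vec z).$$

Given $J(u)$, the subformula $X(u,[\varphi])$ of $B^u$ implies $\Box\varphi$. So $S$ proves

$$u\text{ is a point}\ \wedge\ X(u,[A(\vec z)])\ \wedge\ \Box J(u)\ \to\ B(s(u,\vec z),\vec z).$$

The antecedent is stable. The stability rule gives $\Box B(s(u,\vec z),\vec z)$, and hence $\mathrm{Kn}(a)$. ∎

**Proof of Theorem 2.** Apply the construction to a derivation of the given sentence.

For part 1, $(*)$ gives $U\vdash\forall x\exists y\,X(\lambda,[\varphi])$. Let $e$ be an index of the algorithm that searches for such a $y$. It is provably total in $U$. By Lemma 4.2 and (1), $S$ proves $X(\lambda,[\varphi])\to\Box\varphi$, which gives the claim.

For part 2, suppose $S\vdash\exists x\Box\varphi(x)$. By $(*)$, $U$ proves the $\Sigma_1$-sentence $\exists x\,X(\lambda,[\varphi(x)])$. So $X(\lambda,[\varphi(\bar k)])$ is true for some $k$, and hence provable in $\mathsf{PA}$. Lemma 4.2 gives $S\vdash\Box\varphi(\bar k)$, and (T) gives $S\vdash\varphi(\bar k)$. For a disjunction, apply the same argument to $X(\lambda,[\varphi])\vee X(\lambda,[\psi])$. ∎

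*Remark.* We did not use that the members of $\mathrm{Ax}$ are theorems of $S$. So in Theorem 2, $\Gamma$ may be any set of first-order consequences of basic axioms. This covers the weaker version of $\mathsf{ECT}$ that has no boxes in its consequent.

## 5. The intuitionistic fragment

We now prove Theorem 3. Gödel translations are stable, so the translation of each instance of $\mathsf{CT}_0$ follows from $\mathsf{ECT}$. This gives the implication from right to left.

For a stable sentence $\tau$, the deduction theorem holds: if $S+\tau\vdash\varphi$, then $S\vdash\tau\to\varphi$. For the converse implication we may therefore assume $V=\emptyset$, replacing $\chi$ by $\nu\to\chi$ for a finite conjunction $\nu$ of members of $V$.

Let $M$ be $\mathsf{EA}$ together with the Gödel translations of the universal closures of the instances of $\mathsf{CT}_0$. The deduction theorem and Goodman's theorem [9, 7] give

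$$M\vdash\gamma^g\quad\Longleftrightarrow\quad\mathsf{HA}+\mathsf{CT}_0\vdash\gamma .$$

Fix a derivation of $\chi^g$ in $\mathsf{EA}+\mathsf{ECT}$. It remains to prove that $M\vdash\chi^g$. We use the notation of §2, with $U=\mathsf{PA}$ and $\sigma_{m-1}=\chi^g$. There are no instances of $\mathsf{MT}$ in $\mathrm{Ax}$.

### 5.1. A fixed point

The next lemma is a form of the familiar passage from $\omega$-derivations to recursive $\omega$-derivations. For a related use of $\mathsf{CT}_0$, see Buchholz [2].

**Lemma 5.1.** *For every $L$-formula $P(p,d)$ and every $\Sigma_1$-formula $Q(p,d,q)$, there is an $L$-formula $Y(p)$ such that $\mathsf{HA}+\mathsf{CT}_0$ proves*

$$Y(p)\leftrightarrow\exists d\,\big(P(p,d)\wedge\forall q\,(Q(p,d,q)\to Y(q))\big).$$

*Proof.* Call an index $c$ a *certificate* if every pair $\langle p,d\rangle\in W_c$ satisfies

$$P(p,d)\ \wedge\ \forall q\,\big(Q(p,d,q)\to\exists d'\,\langle q,d'\rangle\in W_c\big).$$

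Call it a certificate *for $p$* if, in addition, $\langle p,d\rangle\in W_c$ for some $d$. Let $Y(p)$ say that there is a certificate for $p$. The implication from left to right is immediate.

Conversely, let $d$ witness the right side. Write $Q$ as $\exists t\,Q_0(p,d,q,t)$ with $Q_0$ atomic. Since $Q_0$ is decidable,

$$\forall q,t\ \exists c\ \big(Q_0(p,d,q,t)\to c\text{ is a certificate for }q\big).$$

By $\mathsf{CT}_0$, a total recursive function $f(q,t)$ chooses such a $c$. The set

$$\{\langle p,d\rangle\}\ \cup\ \bigcup\{W_{f(q,t)}:Q_0(p,d,q,t)\}$$

is recursively enumerable, and any index of it is a certificate for $p$. ∎

Let $\beta$ range over the subformulas of $\chi$ that are implications or universal formulas; negation is treated as implication of $\bot$. For each of them write $\beta^g=\Box\beta'$. The matrix of $\beta'$ is in $\Theta$. Put

$$\mathrm{Base}_0(a):=\bigvee_\beta\exists\vec x\,(a=[\beta']\wedge\beta),$$

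where $\vec x$ lists the free variables of $\beta$. For an $L$-formula $Y(w,a)$, let $R_Y$ be $R$ with $Y$ in place of $X$. Let $C_Y(u,a)$ be the disjunction, over the instances of $\mathsf{ECT}$ in $\mathrm{Ax}$, of

$$\exists e,\vec z\,\Big(a=[B(e,\vec z)]\wedge\forall x\exists y\,\big(\{e\}(x)\simeq y\wedge Y(u,[\varphi(x,y,\vec z)])\big)\Big).$$

We claim that there is a formula $Y$ for which $\mathsf{HA}+\mathsf{CT}_0$ proves

$$Y(w,a)\leftrightarrow\mathrm{Base}_0(a)\vee\exists u\,\big(u<_{\rho(a)}w\wedge(R_Y(u,a)\vee C_Y(u,a))\big).$$

Apply Lemma 5.1 with $p=\langle w,a\rangle$, letting $d$ code a disjunct together with values of its outer existential variables. Each disjunct consists of a side condition not involving $Y$ and a requirement that $Y$ hold on a uniformly r.e. set. For $\mathrm{Base}_0$ and $R_Y$, this set has at most two elements. For $C_Y$, the side condition includes "$e$ is total", and the set is $\{\langle u,[\varphi(x,y,\vec z)]\rangle:\{e\}(x)\simeq y\}$. This proves the claim.

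Now put $X=Y^g$, $\mathrm{Base}=\mathrm{Base}_0^g$ and $C=C_Y^g$. We have $R_Y^g=R$, so the Gödel translation of the last display shows that $M$ proves (2). Thus §3 applies. The formulas $X$ and $D$ are stable, because they are Gödel translations. Explicitly,

$$\mathrm{Base}(a)=\bigvee_\beta\exists\vec x\,(a=[\beta']\wedge\Box\beta'),\qquad C(u,a)=\bigvee\exists e,\vec z\,\big(a=[B(e,\vec z)]\wedge\Box B^u(e,\vec z)\big).$$

### 5.2. The induction

Let $H(w)$ be the stable formula "$w$ is a point and $\Box\forall v{\prec}w\,\mathrm{Good}(v)$".

**Lemma 5.2.** *$M$ proves that $H(w)$ implies each of the following:*

(i) $D(w,a)\to\mathrm{Tr}(w,a)$;

(ii) $(\gamma^g)^w\leftrightarrow\gamma^g$, *for each subformula $\gamma$ of $\chi$;*

(iii) $\mathrm{Good}(w)$.

*Proof.* (i) By (T), all $v\prec w$ are good. Let $u$ witness $D(w,a)$. If $R(u,a)$, use Lemma 3.1(e). If $C(u,a)$, use (T) and Lemma 3.1(f).

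(ii) We use an external induction on $\gamma$. The atomic case and the cases of $\wedge,\vee,\exists$ are immediate. Let $\gamma=\beta$ be an implication or a universal formula. The induction hypothesis for its immediate subformulas gives

$$M\vdash H(w)\to\big((\beta')^w\leftrightarrow\beta'\big).\tag{$**$}$$

We must show that $H(w)$ implies $X(w,[\beta'])\leftrightarrow\Box\beta'$.

If $\Box\beta'$ holds, then $\mathrm{Base}([\beta'])$ holds, and so does $X(w,[\beta'])$. For the converse, consider the two disjuncts of (2). The formula $\mathrm{Base}(a)$ implies $\mathrm{Kn}(a)$, so $\mathrm{Base}([\beta'])$ implies $\Box\beta'$ by (1). For the other disjunct, (i) and $(**)$ give

$$M\vdash H(w)\wedge D(w,[\beta'])\to\beta'.$$

The antecedent is stable, so it also implies $\Box\beta'$.

(iii) Let $a\in X_w$. If $D(w,a)$, then $\mathrm{Tr}(w,a)$ by (i). If $\mathrm{Base}(a)$, then $a=[\beta']$ and $\Box\beta'$ hold for some $\beta$ and some values of its variables. Then (T) and $(**)$ give $(\beta')^w$, and so $\mathrm{Tr}(w,a)$.

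It remains to verify the translations of the instances of $\mathsf{ECT}$ when $w_n>0$. Suppose $[A(\vec z)]\in X_w$. By Lemma 3.1(c), there is $u<_nw$ with $[A(\vec z)]\in X_u$. From $H(w)$ we get $\Box\mathrm{Good}(u)$. Now

$$M\vdash X(u,[A(\vec z)])\wedge\Box\mathrm{Good}(u)\to A^u(\vec z),$$

and the antecedent is stable. Hence $\Box A^u(\vec z)$ holds.

The formula $\Box A^u(\vec z)$ is the Gödel translation of the $L$-formula $\forall x\exists y\,Y(u,[\varphi(x,y,\vec z)])$. The translation of the corresponding instance of $\mathsf{CT}_0$ therefore yields $e$ with $\Box B^u(e,\vec z)$. So $C(u,[B(e,\vec z)])$ holds, and $[B(e,\vec z)]\in X_w$ by (2). ∎

**Proof of Theorem 3.** By Lemmas 5.2(iii) and 2.2(b), $M$ proves that every point is good. By necessitation, $M\vdash H(\lambda)$. Lemma 3.1(d) gives $M\vdash(\chi^g)^\lambda$. Lemma 5.2(ii) then gives $M\vdash\chi^g$, as required. ∎

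## 6. Set theory and other base theories

Let $L'$ extend $L$ by new sorts and relation symbols. Let $U$ be an $L'$-theory given by axioms and schemata, where each schema admits arbitrary formulas with parameters. Assume that:

* $U$ contains $\mathsf{PA}$, and induction is one of its schemata;
* for each new sort and each $k$, $U$ proves that the sort has at least $k$ elements.

Examples are full second-order arithmetic, $\mathsf{ZF}$ and $\mathsf{ZFC}$, with any additional non-modal axioms. Here a set theory is presented with an extra sort for numbers and a relation symbol for the isomorphism between that sort and $\omega$.

Let $U^\Box$ be quantified $\mathsf{S4}$ with equality over $L'$, together with the axioms of $U$ and with all its schemata extended to modal formulas.

**Theorem 4.** *$U^\Box+\mathsf{ECT}+\mathsf{SMT}$ is conservative over $U$. Here the formula $\varphi$ in $\mathsf{ECT}$ and $\mathsf{SMT}$ may be any modal $L'$-formula, with parameters of any sort.*

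*Proof.* Call a derivation *restricted* if every boxed formula occurring in it has only numerical free variables. For such a derivation, the matrices in $\Theta$ have only numerical arguments, so their codes are $L$-terms. The proof of Theorem 1 then applies unchanged. The schemata of $U$ are treated as induction was: the translation of an instance is a non-modal instance of the same schema. So every $L'$-sentence with a restricted derivation is a theorem of $U$.

We reduce arbitrary derivations to restricted ones by an elimination of *de re* modality in the style of Fine [5]. For a list $\vec p$ of distinct non-numerical variables, a *pattern* $E(\vec p)$ is a consistent conjunction that decides every equation between variables of the same sort in the list. Define a translation $\varphi\mapsto\varphi^\circ$ that fixes atomic formulas, commutes with connectives and quantifiers, and satisfies

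$$(\Box\varphi)^\circ=\bigvee_E\big(E(\vec p)\wedge\Box\varphi_E\big),\qquad\text{where }\ \varphi_E:=\forall\vec p\,(E(\vec p)\to\varphi^\circ).$$

Here $\vec p$ lists the non-numerical free variables of $\varphi$. All equivalences below have restricted derivations.

The new sorts are provably infinite. So every pattern is realized, and every tuple realizing a pattern extends to realize any given extension of that pattern. It follows that using a longer list $\vec p$ gives an equivalent formula.

The translation commutes with substitution of numerical terms. Up to equivalence it also commutes with substitution of $p_2$ for $p_1$, by induction on formulas. Indeed, after the substitution only the patterns containing $p_1=p_2$ remain consistent. These correspond to the patterns $E'$ on the list without $p_1$, and $\varphi_E$ is equivalent to $(\varphi(p_2/p_1))_{E'}$. Thus the translation preserves first-order logic and the schemata of $U$.

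For each modal axiom, fix a list $\vec p$ containing all its non-numerical parameters, and argue by cases on their pattern $E$. Under the assumption $E(\vec p)$, the formula $(\Box\varphi)^\circ$ is equivalent to $\Box\varphi_E$. This verifies (K), (T) and $\mathsf{MT}$. Since $E$ is realized, we can also prove outright that

$$(\Box\varphi)_E\leftrightarrow\Box\varphi_E,\qquad A_E\leftrightarrow\forall x\exists y\,\Box\varphi_E,\qquad B_E\leftrightarrow\forall x\exists y\,(\{e\}(x)\simeq y\wedge\Box\varphi_E).$$

So (4) and $\mathsf{ECT}$ for $\varphi$ reduce to (4) and $\mathsf{ECT}$ for $\varphi_E$. Finally, necessitation is preserved: from $\varphi^\circ$ we derive every $\varphi_E$, hence every $\Box\varphi_E$, and hence $(\Box\varphi)^\circ$.

Therefore $\chi^\circ$ has a restricted derivation whenever $\chi$ is derivable. If $\chi$ is non-modal, then $\chi^\circ=\chi$. ∎

For $U=\mathsf{ZFC}$, the resulting theory refutes the stability of all atomic formulas. Otherwise "the $x$-th finite ordinal belongs to $p$" would be stable, and $\mathsf{MT}$ would make every subset of $\omega$ recursively enumerable. So, relative to $\mathsf{ZFC}$, $\mathsf{ECT}$ is consistent with an epistemic set theory that has full separation and replacement and in which stability of atomic formulas fails. This bears on the second question in the conclusion of [15].

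The theory $\mathsf{ZFC}^\Box$ differs from the intensional set theories of Goodman and Ščedrov discussed in [15], and Theorem 4 makes no claim about those. I also leave open whether Theorem 3 remains true when $\mathsf{SMT}$ is added.
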